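\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{A Lower Bound on the Length Scale Exponent of Self-Avoiding Walks and Trails in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prompted by the gap between the numerical value $\nu\approx0.5876$ and the rigorous bound $\nu\ge2/9$ in three dimensions, we prove an inequality between the end-to-end distance and the partition function of self-avoiding walks and repulsive self-avoiding trails on $\mathbb Z^d$. If the entropic exponent $\gamma$ is finite, it shows that the mean-square end-to-end distance is at least $N^{2/d-o(1)}$, so that $\nu\ge1/3$ in three dimensions. Under the same assumption, the end-to-end distance, the mean distance from an endpoint and the span all have the same exponent.
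\end{abstract}

Self-avoiding walks (SAW) are the standard lattice description of a polymer in a good solvent \cite{MS}. A basic question about them is how far apart the two ends of an $N$-step walk lie. This distance is expected to grow like $N^\nu$.

It is a theorem that $\nu=1/2$ in five and more dimensions \cite{HS}, and a proof of the exponent $3/4$ for the diameter of honeycomb walks has recently been announced \cite{OA}. In three dimensions our knowledge is mostly numerical. Prellberg \cite{P} simulated a model that interpolates between SAW and self-avoiding trails (SAT), and found $\nu=0.5874(2)$, against a claimed exact value of $7/12$. The sharpest estimate today is $\nu=0.58759700(40)$ \cite{CD}, and new simulations of trails are reported in \cite{SZW}.

Rigorous bounds lag far behind. From above, the walk is known to be sub-ballistic \cite{DH,APPP}. From below, a walk of $N$ steps needs a box of side of order $N^{1/d}$, but this does not prevent its ends from lying close together. Even the inequality $\nu\ge1/d$ has therefore remained open. The best published bound that we know of is due to Madras \cite{M}: the mean-square end-to-end distance is at least a constant times $N^{4/(3d)}$. In three dimensions this gives $\nu\ge2/9$.

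Madras's argument uses the unfolding of Hammersley and Welsh \cite{HW}, which reflects the part of a walk after its highest point. It loses a power of $N$ because the result might be folded back in many places. Lu \cite{L} has recently proved that square-lattice bridges of height $H$ with more than $\exp(C\sqrt{\log H})$ such fold points carry very little weight. That proof relies on planarity.

Here we prove a bound on fold points in every dimension, for the whole family of models between SAW and SAT. It gives $\nu\ge1/d$ provided that the partition function exceeds its exponential growth by at most a power of $N$. This is the usual assumption that $\gamma$ is finite; numerically $\gamma=1.15695300(95)$ in three dimensions \cite{C}. The assumption has not been proved there, and Madras's bound does not need it. Our theorem itself is unconditional, and the assumption enters only in its corollary.

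We use the model of \cite{P} on $\mathbb Z^d$, $d\ge2$. Fix $0\le\omega\le1$. A nearest-neighbour walk $\varphi=(\br_0,\dots,\br_N)$ of length $|\varphi|=N$ has weight $W(\varphi)=0$ if it uses a bond twice, and otherwise
\begin{equation}
W(\varphi)=\omega^{\#\{i<j\,:\,\br_i=\br_j\}},
\end{equation}
with $0^0=1$. Thus $\omega=0$ gives SAW and $\omega=1$ gives SAT. Let $Z_N$ be the total weight of the $N$-step walks from the origin, and write $\mathbb P_N$ and $\langle\cdot\rangle_N$ for the associated probability and average. Concatenation satisfies $W(\varphi\circ\chi)\le W(\varphi)W(\chi)$. Hence $\mu=\lim Z_N^{1/N}\in[1,2d]$ exists and $Z_N\ge\mu^N$. We measure the excess by
\begin{equation}
\Gamma_N=\log\sum_{j=0}^NZ_j\mu^{-j}\ \ge\ \log(N+1).
\end{equation}
The expected behaviour $Z_N\sim A\mu^NN^{\gamma-1}$ implies $\Gamma_N=O(\log N)$.

We consider three measures of size. The first two are those simulated in \cite{P}, and the third is the span:
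\begin{equation}
R_e=|\br_N-\br_0|,\qquad R_m^2=\frac1{N+1}\sum_{i=0}^N|\br_i-\br_0|^2,\qquad R_s=\max_{i,j}\|\br_i-\br_j\|_\infty .
\end{equation}

\begin{theorem}
Put $T_N=\exp\big(33\sqrt{\Gamma_N\log\log N}\big)$. There is $N_0=N_0(d)$ such that, for all $N\ge N_0$, all $\omega\in[0,1]$ and all $r>0$,
\begin{equation}\label{tail}
\mathbb P_N(R_s\ge2r)\le T_N\,\mathbb P_N(R_e\ge r)+N^{-3}.
\end{equation}
Moreover,
\begin{equation}\label{chain}
\tfrac14(N/d)^{2/d}\le\langle R_s^2\rangle_N\le8T_N\langle R_e^2\rangle_N\le32T_N\langle R_m^2\rangle_N\le32d\,T_N\langle R_s^2\rangle_N .
\end{equation}
\end{theorem}

The following is immediate, since its hypothesis says that $T_N=N^{o(1)}$.

\begin{corollary}
Suppose that $Z_N\le N^{O(1)}\mu^N$, or merely that $\Gamma_N=o(\log^2N/\log\log N)$. Then
\[
\langle R_e^2\rangle_N\ge N^{2/d-o(1)},
\]
and $\langle R_e^2\rangle_N$, $\langle R_m^2\rangle_N$ and $\langle R_s^2\rangle_N$ agree up to factors $N^{o(1)}$. If one of them equals $N^{2\nu+o(1)}$, then so do the others, and $\nu\ge1/d$.
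\end{corollary}

The idea of the proof is that a bridge with many fold points can be folded repeatedly, at rapidly decreasing scales, into a spiral. Consecutive arms of the spiral avoid each other because they meet at a fold point. An entropy estimate shows that the smaller arms can be placed so that they also miss the earlier ones. Too many fold points would then produce more walks than $\Gamma_N$ allows.

From now on $N$ is large in terms of $d$ alone, and we write
\[
L=\log N,\qquad\Lambda=L^{13},\qquad\Gamma=\Gamma_N,\qquad w(\varphi)=W(\varphi)\mu^{-|\varphi|}.
\]
We use repeatedly that $[1,N]$ meets at most $2L$ of the dyadic intervals $[2^i,2^{i+1})$.

The \emph{height} of a site is its first coordinate, and $\be$ is the unit vector in that direction. A time $t$ is a \emph{cut time} of a walk if no earlier site is higher than $\br_t$ and every later site is strictly higher. The weight $W$ factorizes at a cut time. A \emph{bridge} is a walk of positive weight whose first and last times are cut times. It splits uniquely at its cut times into irreducible bridges, as in Kesten's renewal decomposition \cite{K}. We call an irreducible bridge of length between $1$ and $N$ a \emph{piece}.

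For $z<1/\mu$, concatenating pieces $\xi$ gives $\sum_m\big(\sum_\xi W(\xi)z^{|\xi|}\big)^m\le\sum_nZ_nz^n<\infty$. Hence $\sum_\xi w(\xi)\le1$. Normalizing $w$ therefore gives a probability distribution $p\ge w$ on pieces, under which the single step $\be$ has probability at least $1/(2d)$.

For a bridge $\sigma=\xi_1\circ\dots\circ\xi_m$ from the origin, let $X_t$ be the endpoint of the first $t$ pieces and $h_t$ its height. Let $\sigma[s,t]$ be the portion between $X_s$ and $X_t$, which we move to the origin whenever it is treated as a bridge in its own right.

We also need notation for interactions. The \emph{trace} of a walk is the multiset of its bonds and of its sites after time zero. We denote it by the same letter as the walk. For finite multisets $B,S$ of sites and bonds, let $v(B,S)$ be the product over all pairs in $B\times S$ of a factor $\omega$ for equal sites, $0$ for equal bonds, and $1$ otherwise. It decreases when $B$ or $S$ is enlarged. If $\chi$ starts at the end of $\varphi$ and never returns there, then
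\begin{equation}\label{join}
W(\varphi\circ\chi)=W(\varphi)\,W(\chi)\,v(\chi,\hat\varphi),
\end{equation}
where $\hat\varphi$ is the trace of $\varphi$ with its starting site added.

To \emph{fold} a walk at a cut time is to change the sign of every later step. By (\ref{join}), folding $\sigma$ at $X_y$ multiplies its weight by
\begin{equation}
u_y=v(\sigma[y,m],S_y),\qquad\text{where}\quad S_y=2X_y-\widehat{\sigma[0,y]} .
\end{equation}
Put $\Phi(\sigma)=\sum_{0<y<m}u_y$. For SAW this is the number of interior cut times at which $\sigma$ can be folded without creating an intersection. Our main estimate is as follows.

\begin{proposition}
Let $k_*=\lceil3\sqrt{\Gamma/\log\Lambda}\,\rceil$ and $T=\Lambda^{2k_*+1}$. The sum of $w(\sigma)$ over all bridges with $|\sigma|\le N$ and $\Phi(\sigma)>T$ is at most $e^{-7\Gamma}$.
\end{proposition}

\begin{proof}[Proof of the Theorem]
Let $\varphi$ be an $N$-step walk of positive weight whose maximal height is at least $r$. Change the sign of all steps after the last time $t$ at which the maximum is attained. The new walk $\psi$ has positive weight and $R_e\ge r$. Also, $t$ is a cut time of $\psi$, and folding there recovers $\varphi$.

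Write $\psi=\alpha\circ\sigma\circ\eta$, where $\sigma$ is the possibly empty bridge between the first and last cut times. The folds of $\psi$ have total weight at most $(2+\Phi(\sigma))W(\psi)$, and $2+\Phi(\sigma)\le N+1$. When $\Phi(\sigma)>T$ we sum freely over $\alpha$ and $\eta$, each of which contributes $w$-weight at most $e^\Gamma$. This gives
\[
Z_N\,\mathbb P_N(\text{maximal height}\ge r)\le(T+2)\,Z_N\,\mathbb P_N(R_e\ge r)+(N+1)\,\mu^Ne^{2\Gamma}e^{-7\Gamma}.
\]
The last term is at most $Z_NN^{-4}$. A walk with $R_s\ge2r$ travels at least $r$ from its start in one of the $2d$ axis directions. Furthermore $\log T\le9\sqrt{\Gamma\log\Lambda}$ and $9\sqrt{13}<33$, so $2d(T+2)\le T_N$. This proves (\ref{tail}).

A walk of positive weight has $N$ distinct bonds, so $N\le d(R_s+1)^d\le d(2R_s)^d$. This is the first inequality of (\ref{chain}). Integrating (\ref{tail}) against $2r\,dr$ over $[0,N/2]$ gives $\langle R_s^2\rangle_N\le4T_N\langle R_e^2\rangle_N+1/N$, and the second follows because $R_s\ge1$. The third follows from $R_e^2\le2|\br_i-\br_0|^2+2|\br_i-\br_N|^2$ and invariance under time reversal. The fourth holds since $R_m^2\le dR_s^2$.
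\end{proof}

To prove the Proposition we introduce spirals. Let $\beta$ be a bridge with $g$ pieces, and let $k\ge0$. Choose indices $0=a_0<a_1<\dots<a_{k+1}\le g$ with
\[
h_{a_1}-h_{a_0}>h_{a_2}-h_{a_1}>\dots>h_{a_{k+1}}-h_{a_k}.
\]
Keep the $k+1$ \emph{arms} $\beta[a_i,a_{i+1}]$, and change the sign of the steps in those with odd $i$. We call the resulting walk $\chi$ a \emph{$k$-spiral} of $\beta$, and define
\[
f(\chi)=\frac{W(\chi)}{W(\beta[0,a_{k+1}])},\qquad A_k(\beta)=\sum_\chi f(\chi),
\]
the sum running over all $k$-spirals of $\beta$.

The walk $\chi$ determines its arms, exactly as in \cite{HW}. The first ends at the last maximum of the height, the second at the last minimum after that, and so on. So $\chi$ determines the indices and $\beta[0,a_{k+1}]$. For fixed $m$, the remaining pieces of a bridge with $m$ pieces have total $w$-weight at most one. Therefore
\begin{equation}\label{count}
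\sum_{\sigma:\ m\text{ pieces},\ |\sigma|\le N}w(\sigma)A_k(\sigma)\le\sum_{|\chi|\le N}w(\chi)=e^\Gamma .
\end{equation}

When the spirals of $\beta$ are started at $x$ in the presence of an obstacle $S$, the fraction of their weight that is lost is
\[
b_k(x,\beta;S)=\frac1{A_k(\beta)}\sum_\chi f(\chi)\big(1-v(x+\chi,S)\big)\in[0,1].
\]
We set $b_k=0$ if $A_k(\beta)=0$. Our first lemma says that if a random bridge avoids an obstacle, then so do small spirals started almost anywhere along it. Nothing is assumed about the shape of the obstacle. The proof combines two known devices. One spreads the entropy cost of a conditioning over independent variables \cite{Cs}. The other obtains approximate translation invariance from telescoping entropy increments \cite{BDKY}.

\begin{lemma}\label{entropy}
Let $1\le g\le m\le N$ and $0\le k\le L$, and fix $S$. Let $\sigma$ consist of $m$ independent pieces with distribution $p$. Then the event
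\begin{equation}\label{event}
v(\sigma,S)\ge\frac1N\qquad\text{and}\qquad\sum_{t=0}^{m-g}b_k(X_t,\sigma[t,t+g];S)>gL^{10}
\end{equation}
has probability at most $e^{-L^3}$.
\end{lemma}

\begin{proof}
Put $K=L^3$. Write $p_j$ for the distribution of $j$ independent pieces, $\E$ for averages over independent pieces, and $X(\beta)$ for the endpoint of $\beta$. Suppose that (\ref{event}) has probability greater than $e^{-K}$, and let $Q$ be $p_m$ conditioned on it. Then the relative entropy $D(Q\|p_m)$ is at most $K$.

Let $\lambda_t$ be the distribution of $X_t$ under $Q$, and $H_t$ its Shannon entropy. We have $0\le H_t\le d\log(2N^2+1)\le K$. For $1\le j\le m$ define
\[
\pi_{t,j}(x,\beta)=Q\big(X_t=x,\ \sigma[t,t+j]=\beta\big),\qquad\pi_j=\sum_{t=0}^{m-j}\pi_{t,j},\qquad\rho=\sum_{t=0}^m\lambda_t .
\]

We first show that $\rho$ varies slowly. Let $D_{t,j}$ be the relative entropy of $\pi_{t,j}$ with respect to $\lambda_t(x)p_j(\beta)$. By convexity, it is at most the mean relative entropy of $\sigma[t,t+j]$ given all earlier pieces. The chain rule then bounds the sum of $D_{t,j}$ over one residue class of $t$ modulo $j$ by $K$. Hence $\sum_tD_{t,j}\le jK$.

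The function $\lambda_{t+j}(x+X(\beta))p_j(\beta)$ is also a probability distribution on pairs $(x,\beta)$. The relative entropy of $\pi_{t,j}$ with respect to it equals $D_{t,j}+H_{t+j}-H_t$. By telescoping, these quantities sum over $t$ to at most $2jK$.

For probability distributions one has $\sum(\sqrt a-\sqrt b)^2\le D(a\|b)$. For nonnegative numbers one has $\big(\sqrt{\sum_ta_t}-\sqrt{\sum_tb_t}\big)^2\le\sum_t(\sqrt{a_t}-\sqrt{b_t})^2$. In each of our two comparisons, $j$ terms of $\rho$ have no partner in $\pi_j$, and each of these adds one to the squared distance. Thus, in the $\ell^2$ norm on pairs $(x,\beta)$,
\begin{equation}\label{hell}
\Big\|\sqrt{\pi_j}-\sqrt{\rho(x)p_j(\beta)}\Big\|\le2\sqrt{jK},\qquad
\Big\|\sqrt{\pi_j}-\sqrt{\rho(x+X(\beta))p_j(\beta)}\Big\|\le2\sqrt{jK}.
\end{equation}
Define $\delta(z)\ge0$ by $\delta(z)^2=\sum_x\big(\sqrt{\rho(x+z)}-\sqrt{\rho(x)}\big)^2$. This function is even and subadditive. By (\ref{hell}) and the triangle inequality,
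\begin{equation}\label{shift}
\E\,\delta(X_j)^2\le16jK,\qquad\text{and in particular}\qquad\delta(\be)^2\le32dK .
\end{equation}

Let $\beta$ have distribution $p_g$, and let $\Delta(\beta)=\max_{a\le g}\delta(X_a)$, where the $X_a$ now refer to $\beta$. Each $X_a$ is a sum of increments over aligned dyadic blocks of pieces, with at most one block of each length. There are at most $2L$ lengths, and by (\ref{shift}) the blocks of one length contribute at most $16gK$ to the mean of $\sum\delta^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{max}
(\E\Delta^2)^{1/2}\le8L\sqrt{gK}.
\end{equation}

Next we measure how easily a multiset $B$ meets the obstacle, by
\[
c(B)=\Big(\sum_x\rho(x)\big(1-v(x+B,S)\big)\Big)^{1/2}.
\]
This is increasing in $B$ and subadditive under unions of multisets. The triangle inequality gives $c(B+z)\le c(B)+\delta(z)$ for every vector $z$. For any function $F(x,\beta)$ with values in $[0,1]$, the first bound in (\ref{hell}) implies
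\begin{equation}\label{transfer}
\Big|\Big(\sum\pi_gF\Big)^{1/2}-\Big(\sum\rho\,p_gF\Big)^{1/2}\Big|\le2\sqrt{gK}.
\end{equation}
Take $F=1-v(x+\beta,S)\le-\log v(x+\beta,S)$. Under $Q$ we have $-\log v(\sigma,S)\le L$. This quantity is additive over pieces, and each piece lies in at most $g$ of the windows $[t,t+g]$. So $\sum\pi_gF\le gL$, and
\begin{equation}\label{cap}
(\E\,c(\beta)^2)^{1/2}\le3\sqrt{gK}.
\end{equation}

We need the same control of $-\beta$. If $\beta$ has steps $(\be,s_2,\dots,s_n)$, let $\beta^*$ have steps $(\be,s_n,\dots,s_2)$. After time zero, its sites are those of $\beta$ mapped by $x\mapsto\be+X(\beta)-x$, in reverse order. So $\beta\mapsto\beta^*$ is a weight-preserving involution on bridges. It reverses the order of concatenation, and hence preserves irreducibility and the distribution $p_g$. The multiset $-\beta$ is contained in the union of $\beta^*-\be-X(\beta)$ and $\beta-\be$, the latter being needed only for the first bond. Therefore
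\[
c(-\beta)\le c(\beta^*)+c(\beta)+\Delta+2\delta(\be).
\]

In a $k$-spiral $\chi$ of $\beta$, the trace of the arm with index $i$ is contained in
\[
(-1)^i\beta+2\sum_{l=1}^i(-1)^{l-1}X_{a_l}.
\]
The translation vector here has $\delta\le2k\Delta$. Summing over the arms, we find that every $k$-spiral of $\beta$ satisfies
\[
c(\chi)\le\Psi(\beta):=(k+1)\big(2c(\beta)+c(\beta^*)+(2k+1)\Delta+2\delta(\be)\big).
\]
By (\ref{shift}), (\ref{max}), (\ref{cap}) and $k\le L$, we have $(\E\Psi^2)^{1/2}\le17L^3\sqrt{gK}$.

The weights $f(\chi)$ do not depend on $x$, so $\sum_x\rho(x)b_k(x,\beta;S)\le\Psi(\beta)^2$. Applying (\ref{transfer}) with $F=b_k$ now gives
\[
\sum\pi_g\,b_k\le\big(18L^3\sqrt{gK}\big)^2=324\,gL^9<gL^{10}.
\]
The left side is the mean under $Q$ of the sum in (\ref{event}). That sum exceeds $gL^{10}$ with $Q$-probability one, which is a contradiction.
\end{proof}

We apply this with the reflected past as the obstacle. Call a bridge $\sigma$ with $m$ pieces \emph{regular} if
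\begin{equation}\label{regular}
\sum_{t=y}^{m-g}b_k(X_t,\sigma[t,t+g];S_y)\le gL^{10}
\end{equation}
whenever $0<y<m$, $u_y\ge1/N$, $1\le g\le m-y$ and $0\le k\le L$. In a regular bridge, many fold points produce very many spirals.

\begin{lemma}\label{spirals}
Let $\sigma$ be regular, with $m$ pieces and $|\sigma|\le N$. Let $u\ge1/N$, and let $Y\subset\{1,\dots,m-1\}$ consist of indices with $u_y\ge u$. Suppose that $0\le k\le L$, $M\ge\Lambda^k$ and $0\le s<s'\le m$. If $[s,s']$ contains at least $M$ points of $Y$, then
\[
A_k(\sigma[s,s'])\ge\prod_{i=1}^k\frac{uM}{\Lambda^i}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the left side equals $s'-s\ge1$.

Let $k\ge1$. For some $n$, at least $M/(3L)$ of the points $y\in Y\cap(s,s']$ satisfy
\begin{equation}\label{class}
2^n\le h_y-h_s<2^{n+1}.
\end{equation}
Put $q=\lceil2M/\Lambda\rceil\ge2$ and $J=\lceil14L^{11}\rceil$. Since $(J+1)q\le M/(3L)$, we can form consecutive groups $G_0,G_1,\dots,G_J$, each of $q$ such points. The first fold will be made in $G_0$, and the remaining ones near one of the later groups.

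The extent $\max G_i-\min G_i$ of a group lies in $[1,N]$. So for some power of two $\ell$, at least $7L^{10}$ of $G_1,\dots,G_J$ have extent in $[\ell,2\ell)$. Of these, discard the first and the last two, and put $g=3\ell$. For each remaining group $G$, consider the $\ell$ integers $t$ with $\min G-\ell<t\le\min G$. They are distinct for distinct groups, so there are at least $6\ell L^{10}=2gL^{10}$ of them in all. Each window $[t,t+g]$ contains its group. The discarded groups ensure that it starts after $G_0$ and ends no later than $\max G_J$.

Fix $y\in G_0$. By (\ref{regular}), one of these windows has $b_{k-1}(X_t,\sigma[t,t+g];S_y)\le1/2$. It contains at least $M/\Lambda\ge\Lambda^{k-1}$ points of $Y$. The induction hypothesis therefore gives
\begin{equation}\label{inner}
\sum_\chi f(\chi)\,v(X_t+\chi,S_y)\ge\frac12\prod_{i=2}^k\frac{uM}{\Lambda^i},
\end{equation}
where $\chi$ runs over the $(k-1)$-spirals of $\sigma[t,t+g]$.

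For each such $\chi$, let $\chi'$ be the walk $\sigma[s,t]\circ\chi$ folded at $X_y$. Its first arm is $\sigma[s,y]$, and its second consists of $\sigma[y,t]$ and the first arm of $\chi$. By (\ref{class}) we have $h_{t+g}-h_y<2^n\le h_y-h_s$. So the heights of the arms decrease strictly, and $\chi'$ is a $k$-spiral of $\sigma[s,s']$.

A spiral stays strictly above its starting point, so $\chi$ does not interact with $\sigma[y,t]$. The reflection of $\sigma[s,y]$ through $X_y$ is contained in $S_y$. Hence (\ref{join}) gives
\[
f(\chi')\ge v(\sigma[y,t],S_y)\,v(X_t+\chi,S_y)\,f(\chi)\ge u\,v(X_t+\chi,S_y)\,f(\chi).
\]
Distinct pairs $(y,\chi)$ give distinct spirals. Summing over $\chi$ by (\ref{inner}), and then over the $q\ge2M/\Lambda$ choices of $y$, completes the induction.
\end{proof}

\begin{proof}[Proof of the Proposition]
If $\Gamma>L^2$, then $T\ge N$ and the sum is empty. We may thus assume that $\Gamma\le L^2$, and then $k_*\le L$.

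Consider first the bridges that are not regular. Fix $m$, $y$, $g$ and $k$, and sample $m$ independent pieces. Conditioning on the first $y$ of them fixes $S_y$, and Lemma~\ref{entropy} applies to the rest. Since $w\le p$, the irregular bridges of length at most $N$ have total weight at most $N^4e^{-L^3}\le e^{-8\Gamma}$.

Now let $\sigma$ be regular, with $|\sigma|\le N$ and $\Phi(\sigma)>T$. The indices with $u_y<1/N$ contribute less than one to $\Phi(\sigma)$. The others fall into at most $2L$ classes of the form $u\le u_y<2u$, with $1/N\le u\le1$. Some class $Y$, of size $M$, therefore has
\[
M\ge uM\ge\frac{T-1}{4L}\ge\Lambda^{2k_*}.
\]
Lemma~\ref{spirals} gives $A_{k_*}(\sigma)\ge\Lambda^{k_*^2}\ge e^{9\Gamma}$. By (\ref{count}), such bridges have total weight at most $e^{-8\Gamma}$ for each $m\le N$. Altogether the weight is at most $(N+1)e^{-8\Gamma}\le e^{-7\Gamma}$.
\end{proof}

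To conclude, we have shown for SAW and for SAT with any contact repulsion that the two ends can stay much closer than the span only if the partition function has a correction larger than any power of $N$. When $\gamma$ is finite, the two measures of size used in \cite{P} have the same exponent as the span, and the lower bound in three dimensions rises from $2/9$ to $1/3$. Removing the assumption on $\gamma$ remains open. So does any rigorous estimate sharp enough to separate $7/12$ from the numerical value.

\end{document}
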